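\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Ent}{\operatorname{Ent}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\begin{document}

\title[A short proof of a reverse Rogers-Shephard inequality]{A short proof of the reverse Rogers-Shephard inequality for log-concave functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive Alonso-Guti\'errez's reverse Rogers-Shephard inequality for log-concave functions from one supporting hyperplane and one application of Jensen's inequality. The argument improves the numerical constant from $e$ to the optimal value $1$, and it does not need the functions to attain their maxima at the origin. It also gives his lower bound for the volume of polars of $\ell_p$-differences of convex bodies.
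\end{abstract}
\maketitle

\section{Introduction and notation}

Let $K,L\subseteq\R^n$ be convex bodies, that is, compact convex sets with interior points. We write $K\pm L=\{x\pm y:x\in K,\ y\in L\}$ and denote Lebesgue measure by $|\cdot|$. Rogers and Shephard \cite{RS} showed that
\begin{equation}\label{eq:RS}
|K\cap L||K-L|\leq\binom{2n}{n}|K||L|.
\end{equation}
A bound in the other direction requires some control of the position of the bodies. By results of Spingarn \cite{S} and of Milman and Pajor \cite{MP}, if the barycenters of $K$ and $L$ coincide, then
\begin{equation}\label{eq:MP}
|K||L|\leq|K\cap L||K-L|.
\end{equation}

Both inequalities have functional counterparts. We call $f:\R^n\to[0,\infty)$ log-concave when $\log f:\R^n\to[-\infty,\infty)$ is concave. Throughout, integrable log-concave functions are assumed to have positive integral. The barycenter of such a function is $\int xf(x)dx/\int f$, and its entropy is
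$$
\Ent(f)=-\frac{\int_{\R^n}f(x)\log f(x)dx}{\int_{\R^n}f(x)dx}.
$$
The roles of the volume of the intersection and of the Minkowski sum are taken by the convolution and the Asplund product,
$$
f*g(z)=\int_{\R^n}f(x)g(z-x)dx,\qquad f\star g(z)=\sup_{x+y=z}f(x)g(y).
$$
The functional form of \eqref{eq:RS} was found in \cite{AGJV}. Alonso-Guti\'errez \cite[Theorem 1.1]{A} then obtained a functional form of \eqref{eq:MP}. His result is inequality \eqref{eq:main} below with an additional factor $e$ on the right, under the additional hypotheses $f(0)=\Vert f\Vert_\infty$ and $g(0)=\Vert g\Vert_\infty$. It is therefore contained in the following theorem, for which we give a proof of a few lines.

\begin{thm}\label{thm:main}
If $f,g:\R^n\to[0,\infty)$ are integrable log-concave functions whose barycenters add up to $0$, then
\begin{equation}\label{eq:main}
\Vert f\Vert_\infty\Vert g\Vert_\infty\int_{\R^n}f\int_{\R^n}g\leq e^{\Ent\left(\frac{f}{\Vert f\Vert_\infty}\right)+\Ent\left(\frac{g}{\Vert g\Vert_\infty}\right)}\,f*g(0)\int_{\R^n}f\star g.
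\end{equation}
\end{thm}

\begin{rmk}
Characteristic functions have entropy $0$, so the choice $f=\chi_K$, $g=\chi_{-L}$ gives exactly \eqref{eq:MP}. For $K=-K$ and $L=\varepsilon K$ with $0<\varepsilon<1$, the right side of \eqref{eq:main} is $(1+\varepsilon)^n$ times the left side. Hence the right side cannot be multiplied by a constant smaller than $1$, in any dimension, even under the hypotheses of \cite{A}.
\end{rmk}

The only earlier proof that we know of is the one in \cite{A}. It passes to an epigraph in $\R^{2n+1}$, applies the Brunn-Minkowski inequality and a lemma of Milman and Pajor to its sections, and computes its weighted barycenter. This leaves the volume of a level set, which is estimated by means of Ball's bodies. The factor $e$ comes from the height of that barycenter, and the hypothesis on the maxima comes from the last step. Our proof uses no epigraphs, level sets or auxiliary bodies. We bound $f*g$ by its tangent exponential at the origin and integrate this bound against $f\star g$. The Brunn-Minkowski inequality enters only through the classical fact that $f*g$ is log-concave.

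The ingredients have precedents. Jensen's inequality at a barycenter is the basis of the proof of \eqref{eq:MP} in \cite{MP}. The closest argument to ours is that of Artstein-Avidan, Chor and Ostrover \cite[Section 5]{ACO}, which concerns convex bodies. They note that $\chi_K*\chi_{-L}$, once normalized, is the density of a centered difference of independent random vectors, and they deduce \eqref{eq:MP} by using Jensen's inequality twice. Exponential weights are a familiar way of handling a condition on barycenters; see \cite{AKM} and, for a Gaussian version of \eqref{eq:MP}, \cite{AlG}. Related estimates for $\Vert f*g\Vert_\infty$ and $\int f\star g$ occur among the volume bounds for functional covering numbers in \cite{AS}. A different functional form of \eqref{eq:MP}, in which every level set is required to be centered, appears in \cite{MNT}.

The same tangent bound also proves the second lower estimate of \cite{A}. For a convex body $K$ with $0\in\operatorname{int}K$, let $h_K(x)=\max_{y\in K}\langle x,y\rangle$ be its support function and $K^\circ=\{x:h_K(x)\leq1\}$ its polar. For $1\leq p<\infty$, the bodies $K+_pL$ and $K\cap_pL$ are determined by
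$$
h_{K+_pL}^p=h_K^p+h_L^p,\qquad h_{K\cap_pL}^p(z)=\inf_{x+y=z}\left(h_K^p(x)+h_L^p(y)\right).
$$

\begin{thm}[{\cite[Theorem 1.2]{A}}]\label{thm:polar}
Let $1\leq p<\infty$ and let $K,L\subseteq\R^n$ be convex bodies containing $0$ in their interiors. If the barycenters of $K^\circ$ and $L^\circ$ add up to $0$, then
$$
|(K\cap_pL)^\circ||(K+_p(-L))^\circ|\geq\frac{\Gamma\left(1+\frac np\right)^2}{\Gamma\left(1+\frac{2n}p\right)}|K^\circ||L^\circ|.
$$
\end{thm}

The limiting case $p=\infty$ is \eqref{eq:MP} for $K^\circ$ and $-L^\circ$.

Section \ref{sec:lemma} recalls two standard facts and proves the tangent bound. Theorem \ref{thm:main} is proved in Section \ref{sec:main}. Section \ref{sec:polar}, which is independent of Section \ref{sec:main}, contains the proof of Theorem \ref{thm:polar}.

\section{A technical lemma}\label{sec:lemma}

We use two textbook properties of log-concave functions.

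The first is Pr\'ekopa's theorem \cite{P}: if $F$ is log-concave on $\R^n\times\R^n$ and $\int_{\R^n}F(x,z)dx$ is finite for every $z$, then this integral is a log-concave function of $z$. In particular, the convolution of two integrable log-concave functions is log-concave.

The second only ensures that our integrals make sense. An integrable log-concave function satisfies $f(x)\leq Ae^{-B\Vert x\Vert_2}$ for some $A,B>0$ \cite[Lemma 2.2.1]{BGVV}. Thus $f$ is bounded and has a barycenter. Moreover, $f|\log f|$ is at most a constant multiple of $\sqrt f$, so it is integrable. Note also that $f\star g$ is log-concave, and hence measurable.

\begin{lemma}\label{lem:tangent}
Let $Z$ be a random vector in $\R^n$ with a log-concave density $\varphi$ and with $\E Z=0$. Then there is $a\in\R^n$ such that
$$
e^{-\langle a,z\rangle}\varphi(z)\leq\varphi(0)\qquad\text{for every }z\in\R^n.
$$
\end{lemma}

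\begin{proof}
The origin is an interior point of the convex set $\{\varphi>0\}$. Otherwise there would be $\theta\neq0$ with $\langle\theta,Z\rangle\geq0$ almost surely, and $\E Z=0$ would force $Z\in\theta^\perp$ almost surely, which is impossible for a vector with a density. The concave function $\log\varphi$ is thus finite near $0$, so it has a supporting hyperplane there: $\log\varphi(z)\leq\log\varphi(0)+\langle a,z\rangle$ for some $a$ and all $z$.
\end{proof}

\section{The reverse inequality for log-concave functions}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\Ent(cf)=\Ent(f)-\log c$ for $c>0$, inequality \eqref{eq:main} says that
$$
f*g(0)\int_{\R^n}f\star g\geq e^{-\Ent(f)-\Ent(g)}\int_{\R^n}f\int_{\R^n}g.
$$
Both sides are homogeneous of degree $2$ in each of $f$ and $g$, so we may assume that $\int f=\int g=1$.

Let $X$ and $Y$ be independent random vectors with densities $f$ and $g$. Their sum has mean $0$ and the log-concave density $f*g$. Let $a$ be the vector that Lemma \ref{lem:tangent} provides for this density. Then
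\begin{align*}
f*g(0)\int_{\R^n}f\star g
&\geq\int_{\R^n}(f\star g)(z)\,e^{-\langle a,z\rangle}\,(f*g)(z)\,dz\\
&=\E\left[(f\star g)(X+Y)\,e^{-\langle a,X+Y\rangle}\right]\\
&\geq\E\left[f(X)g(Y)\,e^{-\langle a,X+Y\rangle}\right]\\
&\geq\exp\big(\E\log f(X)+\E\log g(Y)-\langle a,\E(X+Y)\rangle\big)\\
&=e^{-\Ent(f)-\Ent(g)}.
\end{align*}
The three inequalities are, in order, the choice of $a$, the definition of $f\star g$, and Jensen's inequality $\E e^W\geq e^{\E W}$.
\end{proof}

\section{Polars of $\ell_p$-differences}\label{sec:polar}

We now apply Lemma \ref{lem:tangent} to a sum of two dependent vectors. This amounts to proving Spingarn's inequality for sections and projections \cite{S} for one convex body in $\R^{2n}$.

\begin{proof}[Proof of Theorem \ref{thm:polar}]
Consider the convex body
$$
C=\{(x,y)\in\R^{2n}:h_K^p(x)+h_L^p(y)\leq1\}.
$$
If $D\subseteq\R^m$ is a convex body with $0\in\operatorname{int}D$ and gauge $\Vert\cdot\Vert_D$, and $q$ is a homogeneous polynomial of degree $k$, then Fubini's theorem gives
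$$
\int_{\R^m}q(w)e^{-\Vert w\Vert_D^p}dw=\int_0^\infty e^{-t}\int_{t^{1/p}D}q(w)\,dw\,dt=\Gamma\left(1+\tfrac{m+k}p\right)\int_Dq(w)dw.
$$
We have $\Vert(x,y)\Vert_C^p=\Vert x\Vert_{K^\circ}^p+\Vert y\Vert_{L^\circ}^p$. Using the last formula for $C$, $K^\circ$ and $L^\circ$ with $k=0$, we get
\begin{equation}\label{eq:C}
\Gamma\left(1+\tfrac{2n}p\right)|C|=\Gamma\left(1+\tfrac np\right)^2|K^\circ||L^\circ|.
\end{equation}
Using it also with $k=1$, we see that $\int_C(x+y)dxdy$ is a multiple of
$$
|L^\circ|\int_{K^\circ}x\,dx+|K^\circ|\int_{L^\circ}y\,dy=0.
$$

Let $(X,Y)$ be uniformly distributed on $C$. Then $Z=X+Y$ has mean $0$ and density
$$
\varphi(z)=\frac1{|C|}\int_{\R^n}\chi_C(x,z-x)dx,
$$
which is log-concave by Pr\'ekopa's theorem. By the definitions of $+_p$ and $\cap_p$, we have $\varphi(0)=|(K+_p(-L))^\circ|/|C|$, and $\varphi$ vanishes outside $(K\cap_pL)^\circ$. Lemma \ref{lem:tangent} and Jensen's inequality give
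$$
\frac{|(K\cap_pL)^\circ||(K+_p(-L))^\circ|}{|C|}\geq\int_{(K\cap_pL)^\circ}e^{-\langle a,z\rangle}\varphi(z)dz=\E e^{-\langle a,Z\rangle}\geq1.
$$
Together with \eqref{eq:C}, this is the assertion.
\end{proof}

\end{document}
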